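\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=red]{hyperref}
\usepackage[capitalise]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ww}{w_{\max}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\polylog}{\operatorname{polylog}}
\renewcommand{\tilde}{\widetilde}

\title{Solving Knapsack with Small Items via Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the \emph{0-1 Knapsack} problem with $n$ items of weight at most
$\ww$. Jin (2023) solved it deterministically in $\tilde O(n+\ww^{2.5})$ time
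and in $\tilde O(n\ww^{1.5})$ time. Bringmann (2024) and Jin (2024) improved
this to $\tilde O(n+\ww^2)$, and Vaughn (2026) found a simpler proof based on
Kneser's theorem. All of these proofs pass through long arithmetic
progressions in sets of subset sums.

We give a short, self-contained proof of the following statement, which
implies both of Jin's original bounds:
\begin{itemize}
\item 0-1 Knapsack is solvable in deterministic $O(n+\ww^2\log^2\ww)$ time.
\end{itemize}
There are two simplifications.
\begin{enumerate}
\item We prove the underlying lemma on common subset sums by counting the arcs
that enter and leave a set of integers. No progression is constructed, and no
theorem of additive combinatorics is invoked.
\item For any $k$, one scan of the items finds fewer than $k$ weights outside
of which an optimal solution and the greedy solution differ by total weight
$O(\ww^2/k)$. The algorithm is then the usual dynamic program, which treats
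the weights in a suitable order while its table doubles in length.
\end{enumerate}
\end{abstract}

\section{Introduction}

An instance of \emph{0-1 Knapsack} consists of a capacity $t\in\Z^+$ and $n$
items, where item $i$ has \emph{weight} $w_i\in\Z^+$ and \emph{profit}
$p_i\in\Z^+$. The goal is to find a most profitable set of items of total
weight at most $t$. Bellman's dynamic program (DP) \cite{Bel57} takes $O(nt)$
time, which is $O(n^2\ww)$ in terms of the largest weight $\ww$.

Faster algorithms for small $\ww$ rest on \emph{proximity}: some optimal
solution is close to the greedy one. Starting from the proximity theorem of
Eisenbrand and Weismantel \cite{EW20}, Polak, Rohwedder, and W\k{e}grzycki
\cite{PRW21} reached $O(n+\ww^3)$ time. The main theorem of Jin
\cite[Theorem~1.1]{Jin23} gives deterministic algorithms with running times
\begin{equation}\label{eq:jin}
O(n+\ww^{2.5}\polylog\ww)\qquad\text{and}\qquad O(n\ww^{1.5}\polylog\ww).
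\end{equation}
This theorem and its later improvements draw on additive combinatorics, which
suggests the following question.
\begin{center}
\textit{Question: Can the bounds \eqref{eq:jin} be proved by a direct counting
argument?}
\end{center}
We first recall what the existing proofs use.

\paragraph*{Proofs via dense subset sums.}
Jin \cite{Jin23} adapts an argument of Erd\H{o}s and S\'ark\"ozy \cite{ES90},
which relies on the existence of long arithmetic progressions in subset sums
(see \cite{CFP21}). His algorithm then combines witness propagation with
derandomized color-coding. Chen, Lian, Mao, and Zhang \cite{CLMZ24} gave a
much simpler $\tilde O(n+\ww^{2.5})$-time algorithm, and also one with
exponent $2.4$. Bringmann \cite{Bri24} and Jin \cite{Jin24} lowered the
exponent to $2$. These three papers import the structure theorems for dense
subset sums of Bringmann and Wellnitz \cite{BW21}.

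\paragraph*{A proof via Kneser's theorem.}
The simplest complete proof we know of is due to Vaughn \cite{Vau26}, and gives
$O(n+\ww^2\log^3\ww)$ time, even for Bounded Knapsack. It uses Kneser's
theorem to find a progression of sums with repetition, realizes these sums by
distinct items through popular pair sums, and shows that the subset sums of a
second multiset hit the progression. A separate lemma gives the classical
$\ell_1$-proximity bound. Following Bringmann, the items are then partitioned
into $O(\log^2\ww)$ parts, by multiplicity and by position, and the parts are
scheduled according to their proximity bounds.

\subsection{Our contribution}

We answer the question affirmatively. Both bounds in \eqref{eq:jin} are
contained in the following theorem.

\begin{theorem}\label{thm:main}
There are deterministic algorithms for 0-1 Knapsack with running times
\[O(n+\ww^{2}\log^2\ww)\qquad\text{and}\qquad O(n\ww^{1.5}\log^2\ww).\]
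\end{theorem}

The proof takes for granted only sorting, linear-time selection
\cite{BFPRT73}, and Bellman's DP. Near-quadratic time was already known, and
our contribution is the proof. As a by-product, adding two standard tools
lowers the first bound to $O(n+\ww^2\log\ww)$; see the remark at the end of
\cref{sec:knapsack}.

\subsection{Technical overview}

We work in the framework of \cite{PRW21,CLMZ24}. One DP chooses the items to
add to the greedy solution, and another chooses the items to remove. All items
of one weight can be inserted in time nearly linear in the table length, so
the task is to insert most weights while the table is still short.

\paragraph*{Common subset sums by double counting.}
Exchange arguments produce sets of items $A$ and $B$ that have no common
positive subset sum. We must show that if $A$ is large and does not repeat
weights too often, then $B$ is light (\cref{lem:common}). Up to constants and
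logarithmic factors, this statement appears in \cite{Bri24,Vau26}, and special
cases appear in \cite{CLMZ24}.

We grow a set $S$ of sums greedily, one item of $A$ at a time, until it no
longer fits in its interval. Greedy growth, analyzed through the symmetry and
subadditivity of $d\mapsto|(S+d)\setminus S|$, is a method of Erd\H{o}s and
Heilbronn \cite{EH64} and Olson \cite{Ols75}. What we add is a choice of $S$
for which the growth is easy to see. It contains many points $c+w_a$ and
misses many points $c-w_b$, where $c$ is a prefix sum of $B$ and $a,b\in A$.
Each two-step path
\[c-w_b\ \longrightarrow\ c-w_b+w_a\ \longrightarrow\ c+w_a\]
must therefore enter $S$. As many steps leave $S$ as enter it, and most of the
leaving steps produce new sums. This count replaces Kneser's theorem, the
popular pairs, and both the construction and the hitting of a progression.

\paragraph*{One proximity bound for all scales.}
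Chen et al.\ \cite{CLMZ24} found $\tilde O(\sqrt{\ww})$ weights outside of
which the greedy solution changes by total weight $O(\ww^{1.5})$, and Jin
\cite{Jin24} extended this to larger sets of weights. The remaining
$\tilde O(\sqrt{\ww})$ weights are the hard case, for which \cite{Jin24} uses
witness propagation. We show that a single trade-off, fewer than $k$
exceptional weights against total weight $O(\ww^2/k)$, holds all the way down
to $k=1$ (\cref{lem:prox}). Hence we need neither a partition of the items nor
a separate $\ell_1$-proximity lemma. The use of multiplicities in the proof,
and its final case distinction, follow \cite{CLMZ24,Bri24,Vau26}.

\subsection{Further related works}

He and Xu \cite{HX24} gave simple algorithms with running times
$\tilde O(n^{1.5}\ww)$ and $\tilde O(n+\ww^{2.5})$, the latter using the
Erd\H{o}s--Graham bound for the Frobenius problem. Zhou \cite{Zho26} recently
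obtained $\tilde O(n+\ww^{1.961})$ time by a far more involved reduction to
subquadratic $(\min,+)$-convolution. These algorithms are randomized. For
zero-sum analogues of \cref{lem:common} in finite abelian groups, see
Szemer\'edi \cite{Sze70} and Olson \cite{Ols75}.

\subsection{Paper organization}

\cref{sec:prelim} fixes notation and recalls the standard DP update.
\cref{sec:prox} proves the lemma on common subset sums and the proximity
bound. \cref{sec:knapsack} gives the algorithm.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and definitions}

Write $[n]=\{1,\dots,n\}$, and let $\tilde O(\cdot)$ hide polylogarithmic
factors. From now on we abbreviate $W=\max\{\ww,2\}$. For a set $X$ of items,
$w(X)$ and $p(X)$ are its total weight and profit. The \emph{multiplicity} of
$X$ is the largest number of items of $X$ that have the same weight. Two sets
of items $A,B$ have a \emph{common sum} if $w(A')=w(B')$ for some non-empty
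$A'\subseteq A$ and $B'\subseteq B$.

As in \cite{Jin23}, the model is a word RAM in which each input integer fits
in a word. Every number we compute fits in $O(1)$ words.

\subsection{Concave updates}

A sequence $g(0),\dots,g(m)$ is \emph{concave} if the differences
$g(x+1)-g(x)$ are non-increasing. The next lemma is well known
\cite{KP04,AT19}. We prove it so that the paper is self-contained.

\begin{lemma}[Concave update]\label{lem:update}
Let $1\le v<L$. Given an array $F[0\dd L]$ over $\Z\cup\{-\infty\}$ and a
concave integer sequence $g(0),\dots,g(m)$, we can compute in $O(L\log L)$
time the array
\[F'[s]=\max\{F[s-xv]+g(x) : 0\le x\le m,\ xv\le s\}\qquad(0\le s\le L).\]
\end{lemma}

\begin{proof}
We may assume $m\le L$. Choose an integer $M$ such that all finite entries of
$F$ and $g$ have absolute value less than $M/4$. Replace $-\infty$ by $-M$,
and extend $g$ concavely by $g(m+y)=g(m)-yM$. The finite outputs do not
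change, and the others are recognized by being less than $-M/2$.

Treat each residue $0\le r<v$ separately. Put $h(i,j)=F[r+jv]+g(i-j)$ for
$0\le j\le i$, so that $F'[r+iv]=\max_jh(i,j)$. For $j'<j\le i<i'$, concavity
gives
\[h(i',j)-h(i',j')\ \ge\ h(i,j)-h(i,j').\]
Hence the smallest maximizing $j$ is a non-decreasing function of $i$. Find it
for the middle $i$ by a scan, and recurse on the smaller and the larger $i$
with the range of $j$ split at that point. There are $O(\log L)$ levels of
recursion, and each costs $O(L)$ over all residues.
\end{proof}

\section{Proximity via double counting}\label{sec:prox}

\subsection{Maximal prefix solution and exchanges}

Assume $w([n])>t$, as otherwise we take every item. Number the items so that
$p_1/w_1\ge\dots\ge p_n/w_n$, breaking ties by input position. The
\emph{maximal prefix solution}, or greedy solution, is the longest prefix
$P=\{1,\dots,i^*\}$ with $w(P)\le t$. It splits the items into two
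\emph{sides}, each of which we list moving away from the split:
\[I^-=(i^*,i^*-1,\dots,1),\qquad I^+=(i^*+1,i^*+2,\dots,n).\]
As in \cite{Vau26}, let $Q$ be the optimal solution whose indicator vector is
lexicographically largest. Let $D=(P\setminus Q)\cup(Q\setminus P)$ be the set
of items on which $P$ and $Q$ differ.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $I$ be either side.
\begin{enumerate}
\item[(a)] If $A\subseteq I\setminus D$ and $B\subseteq I\cap D$, and all of
$A$ precedes all of $B$ in the list $I$, then $A$ and $B$ have no common sum.
\item[(b)] The sets $D\cap I$ and $D\setminus I$ have no common sum, and their
total weights differ by less than $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, one of the two sets is disjoint from $Q$, the other is
contained in $Q$, and every index in the former is smaller than every index in
the latter. A common sum would let us replace some items of $Q$ by items of
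smaller index and the same total weight. This does not decrease the profit,
and it makes the indicator vector lexicographically larger, contradicting the
choice of $Q$.

Both $w(P)$ and $w(Q)$ lie in $(t-W,t]$, since otherwise another item could be
added. Thus $|w(P\setminus Q)-w(Q\setminus P)|=|w(P)-w(Q)|<W$.
\end{proof}

\subsection{Sets without a common sum}

\begin{lemma}[No common sum]\label{lem:common}
Let $N,\mu$ be positive integers with $N^2\ge9\mu W$. Let $A,B$ be sets of
items with weights in $[W]$ and no common sum. If $|A|\ge4N$ and $A$ has
multiplicity at most $\mu$, then
\[w(B)<18\mu W^2/N.\]
\end{lemma}

\begin{proof}
Put $q=\lceil9\mu W/N\rceil$, so that $q\le N$. If the conclusion fails, then
$w(B)>2(q-1)W$. List $B$ in any order. Starting from $0$, repeatedly move to
the first prefix sum that is larger by at least $W$. Each move is shorter than
$2W$, so we obtain a set $C\subseteq[0,2(q-1)W]$ of $q$ prefix sums. Any two
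of them differ by at least $W$, and their difference is a subset sum of $B$.

Split $A$ into parts $A_1,A_2$ of at least $2N$ items each. For $U\subseteq A$
define
\[S(U)=\bigl\{c+w(Y)\ :\ c\in C,\ \ Y\subseteq U\cup\{a\}
\text{ for some }a\in A_1\bigr\}.\]
This set is non-empty and can only grow with $U$. If $|U|\le q$, it lies in
$[0,(3q-1)W]$, so $|S(U)|\le3qW$. We will show that whenever $|U|<q$, adding a
suitable item to $U$ adds at least $3W$ elements to $S(U)$. Doing this $q$
times from $U=\emptyset$ gives $|S(U)|>3qW$, a contradiction.

Fix $U$ with $|U|<q\le N$, and write $S=S(U)$. Choose
$R_1\subseteq A_1\setminus U$ and $R_2\subseteq A_2\setminus U$ with $N$ items
each. For every $x\in\Z$ and $i\in R_1\cup R_2$, draw an \emph{arc} with label
$i$ from $x$ to $x+w_i$.

\emph{Many arcs enter $S$.}
Let $(c,a,b)\in C\times R_1\times R_2$. By definition, $c+w_a\in S$. On the
other hand, $c-w_b\notin S$. Indeed, none of the sets $Y$ in the definition of
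$S$ contains $b$, so $c-w_b=c'+w(Y)$ would give the common sum
$c-c'=w(Y\cup\{b\})$. Therefore one of the two arcs
\[c-w_b\ \xrightarrow{\ a\ }\ c-w_b+w_a\ \xrightarrow{\ b\ }\ c+w_a\]
starts outside $S$ and ends inside $S$. An arc with label in $R_1$ can only be
the first of the two, and then it determines $a$ and $c-w_b$. Since the
elements of $C$ are at least $W$ apart, it determines $c$ and $w_b$, and so it
arises from at most $\mu$ triples. Likewise, an arc with label in $R_2$
determines $b$ and $c+w_a$, and arises from at most $\mu$ triples. Hence at
least $qN^2/\mu$ arcs enter $S$.

\emph{Equally many arcs leave $S$.}
This holds label by label: the finite sets $S$ and $S+w_i$ have the same size,
so $|S\setminus(S+w_i)|=|(S+w_i)\setminus S|$.

\emph{Most leaving arcs give new sums.}
For each $x\in S$, fix one representation $x=c+w(Y)$ with
$Y\subseteq U\cup\{a\}$, and delete the arc from $x$ with label $a$, if there
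is one. Any other arc from $x$ has a label $i\notin Y$, so it ends at
$c+w(Y\cup\{i\})\in S(U\cup\{i\})$. We deleted at most
$|S|\le3qW\le qN^2/(3\mu)$ arcs, so at least $2qN^2/(3\mu)$ leaving arcs
remain. One of the $2N$ labels, say $i$, is on at least $qN/(3\mu)\ge3W$ of
them. These arcs end at distinct elements of $S(U\cup\{i\})\setminus S$, as
required.
\end{proof}

\subsection{Few weights account for most of the difference}

For a side $I$ and an integer $k\in[W]$, we define a set of weights $H_k(I)$
by the following scan.
\begin{quote}
Let $\mu=\lceil1600W/k^2\rceil$. Go through $I$ in order, and \emph{collect}
each item unless $\mu$ items of its weight have already been collected. Stop
when $k\mu-1$ items have been collected or the list ends. Let $H_k(I)$ be the
set of weights that were collected $\mu$ times.
\end{quote}

\begin{lemma}[Proximity]\label{lem:prox}
We have $|H_k(I)|<k$. The items of $D\cap I$ whose weights are not in $H_k(I)$
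have total weight at most $3400W^2/k$.
\end{lemma}

\begin{proof}
The set $Z$ of collected items has multiplicity at most $\mu$ and size less
than $k\mu$. The size bound gives $|H_k(I)|<k$.

First consider the scanned items whose weights are not in $H_k(I)$. They all
belong to $Z$. If $\mu=1$, there are none. If $\mu\ge2$, then
$\mu\le3200W/k^2$, so their total weight is at most $k\mu W\le3200W^2/k$.

It remains to show that the set $T$ of unscanned items of $D\cap I$ satisfies
$w(T)\le200W^2/k$. We may assume $T\neq\emptyset$, so $|Z|=k\mu-1$. From
$(k\mu)^2\ge1600\mu W$ we get $k\mu\ge40$. Thus $N=\lfloor|Z|/8\rfloor$
satisfies
\[N\ge k\mu/8-1\ge k\mu/10,\qquad N^2\ge16\mu W,\qquad
18\mu W^2/N\le180W^2/k.\]
Since $|Z|\ge8N$, one of the following cases occurs.
\begin{itemize}
\item \textbf{Case 1:} $|Z\setminus D|\ge4N$. By \cref{lem:exchange}(a), we
can apply \cref{lem:common} with $A=Z\setminus D$ and $B=T$. It gives
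$w(T)<180W^2/k$.
\item \textbf{Case 2:} $|Z\cap D|\ge4N$. By \cref{lem:exchange}(b), we can
apply \cref{lem:common} with $A=Z\cap D$ and $B=D\setminus I$, and then
\[w(T)\le w(D\cap I)<w(D\setminus I)+W<181W^2/k.\qedhere\]
\end{itemize}
\end{proof}

\section{0-1 Knapsack}\label{sec:knapsack}

We now prove \cref{thm:main}.

\subsection{The algorithm}

Let the \emph{gain} of item $i$ be $p_i$ if $i\in I^+$, and $-p_i$ if
$i\in I^-$. Fix a side $I$. For $v\in[W]$, let $g_v(x)$ be the total gain of
the first $x$ items of weight $v$ in $I$, where $x$ ranges from $0$ to the
number of such items. These items appear in $I$ in order of non-increasing
gain. Hence $g_v$ is concave, and no $x$ of them have total gain above
$g_v(x)$.

\cref{alg:side} inserts the weights into a DP table in rounds. Round $k$
inserts all remaining weights except those in $H_k(I)$.

\begin{algorithm}[ht]
\DontPrintSemicolon
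\caption{The DP table of a side $I$}\label{alg:side}
$F[0]\gets0$, \ $V\gets\emptyset$ \tcp*{$V$ holds the inserted weights}
\For{$k\gets2^{\lfloor\log_2W\rfloor},\dots,4,2,1$}{
  Pad $F$ with $-\infty$ up to index $L_k:=\lfloor6800W^2/k\rfloor$\;
  \For{$v\in[W]\setminus(V\cup H_k(I))$}{
    Replace $F$ by $F'[s]=\max_x\{F[s-xv]+g_v(x)\}$, using \cref{lem:update}\;
    $V\gets V\cup\{v\}$\;
  }
}
\Return $F$\;
\end{algorithm}

We run \cref{alg:side} on $I^+$ and $I^-$ to obtain tables $F^+$ and $F^-$,
and output
\begin{equation}\label{eq:answer}
p(P)+\max\bigl\{F^+[s]+F^-[s']\ :\ w(P)+s-s'\le t\bigr\}.
\end{equation}
A solution of this value is recovered by storing the maximizing $x$ of each
update and tracing back.

\subsection{Correctness}

Every finite entry $F[s]$ is the gain of a subset of $I$ of total weight $s$.
So every finite candidate in \eqref{eq:answer} is the profit of a feasible
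solution, and it suffices to show that \eqref{eq:answer} is at least $p(Q)$.

Let $x_v$ be the number of items of weight $v$ in $D\cap I$. At any time
during round $k$, each weight in $V$ lies outside $H_{k'}(I)$ for some round
$k'\in\{k,2k,4k,\dots\}$. By \cref{lem:prox},
\[\sum_{v\in V}vx_v\ \le\ 3400W^2\Bigl(\frac1k+\frac1{2k}+\frac1{4k}
+\cdots\Bigr)\ =\ \frac{6800W^2}{k}.\]
This sum is therefore always an index of the table. Taking $x=x_v$ in each
update shows by induction that
\[F\Bigl[\sum_{v\in V}vx_v\Bigr]\ \ge\ \sum_{v\in V}g_v(x_v).\]
Since $H_1(I)=\emptyset$, we end with $V=[W]$. Thus $F[w(D\cap I)]$ is at
least the gain of $D\cap I$. With $s=w(Q\setminus P)$ and
$s'=w(P\setminus Q)$, the value \eqref{eq:answer} is at least
$p(P)+p(Q\setminus P)-p(P\setminus Q)=p(Q)$.

\subsection{Time complexity}

\paragraph*{Preprocessing.}
We avoid sorting all $n$ items. As in \cite{PRW21}, we find $P$ in $O(n)$ time
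by splitting the items at their median and recursing into the half in which
the capacity runs out. Then we bucket the items by side and weight.

On each side, \cref{alg:side} depends only on the first
$\lfloor L_1/v\rfloor$ items of weight $v$: the updates use only $x\le L_1/v$,
and a scan collects at most the first $\mu\le1600W\le L_1/v$ such items. We
extract these items by linear-time selection in each bucket. There are
$O(\sum_{v\le W}L_1/v)=O(W^2\log W)$ of them. Sorting them, tabulating the
functions $g_v$, and running the $O(\log W)$ scans takes $O(W^2\log^2W)$ time.

\paragraph*{The rounds.}
Round $k$ inserts fewer than $2k$ weights. For the first round this holds
because $W<2k$. A later round inserts only weights left over by round $2k$,
and these lie in $H_{2k}(I)$. By \cref{lem:update}, each round costs
$O(kL_k\log L_k)=O(W^2\log W)$, and there are $O(\log W)$ rounds. Finally,
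\eqref{eq:answer} is evaluated in $O(W^2)$ time from the prefix maxima of
$F^+$. The total is $O(n+W^2\log^2W)$, which is the first bound of
\cref{thm:main}.

\paragraph*{The second bound.}
If $n\ge\sqrt W$, the first bound is $O(nW^{1.5}\log^2W)$. If $n<\sqrt W$, we
run Bellman's DP instead. Since $t<nW$, it takes $O(n^2W)\le O(nW^{1.5})$
time. \cref{thm:main} follows. \qed

\begin{remark}
Two standard results, neither of which was used above, remove one logarithmic
factor. First, the SMAWK algorithm \cite{SMAWK87} performs the update of
\cref{lem:update} in $O(L)$ time (see \cite{AT19}). Second, two sets of items
with no common sum, whose total weights differ by less than $W$, contain at
most $2W$ items together \cite{EW20,PRW21}. By \cref{lem:exchange}(b) this
gives $x_v\le2W$, so it is enough to keep the first $1600W$ items of each
weight on each side. Sorting then costs $O(W^2\log W)$, and each scan and each
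round costs $O(W^2)$. The total time becomes $O(n+W^2\log W)$.
\end{remark}

\end{document}
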